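\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\Add}{\operatorname{Add}}

\begin{document}

\title[Highly connected subgraphs in Cohen extensions]{Highly connected monochromatic subgraphs in Cohen extensions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it } \newline
{\it 2020 MSC.} 03E02, 03E35, 03E55.\newline
{\it Key words and phrases.} Partition relation, highly connected graph, Cohen forcing, chain condition, weakly compact cardinal.}

\begin{abstract}
Bergfalk, Hru\v{s}\'ak and Shelah showed that, once weakly compact many Cohen subsets are added to a cardinal $\mu=\mu^{<\mu}$, every coloring of the pairs from $2^\mu$ with fewer than $\mu$ colors has a highly connected monochromatic subgraph of size $2^\mu$. We give a short proof. It rests on a preservation lemma: a forcing whose square is $\nu$-c.c.\ cannot add a highly connected subgraph of size $\nu$ to a graph that had none.
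\end{abstract}
\maketitle

By Ramsey's theorem, any two-coloring of the edges of a countably infinite complete graph has a monochromatic clique as large as the whole graph. An uncountable cardinal has the same property only if it is weakly compact, and so inaccessible. Bergfalk, Hru\v{s}\'ak and Shelah \cite{BHS} proposed keeping the size of the monochromatic subgraph while asking less of its edges.

\begin{definition}
A graph on $\nu$ vertices is \textnormal{highly connected} if no set of fewer than $\nu$ vertices disconnects it. The relation
$$\nu\to_{hc}(\nu)^2_\lambda$$
says that for each $c:[\nu]^2\to\lambda$, one of the graphs $(\nu,c^{-1}(i))$ with $i<\lambda$ has a highly connected subgraph of size $\nu$.
\end{definition}

The background to this note is as follows.
\begin{enumerate}
\item For infinite $\lambda$ and $\nu$, the relation fails if $\nu\leq 2^\lambda$ \cite[Proposition 8]{BHS}. The main theorem of \cite{BHS}, Proposition 20 there, is that it can hold at $\nu=2^\mu$ when $\lambda<\mu$. The model is obtained by adding weakly compact many Cohen subsets to $\mu$. The proof derives a two-dimensional $\Delta$-system lemma from a partition of quadruples, makes the antichains deciding the coloring uniform, runs a recursion of length $\lambda^+$, and copies the resulting conditions by genericity.
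\item Lambie-Hanson \cite{LH} showed that a weakly compact cardinal is necessary for the consistency of that result.
\item Later positive results concern models in which cardinals are collapsed.
\begin{enumerate}
\item Bergfalk \cite{B} obtained a weaker relation at $\aleph_2$ in Mitchell's model, by lifting an embedding and pulling back a branch of a tree.
\item Hru\v{s}\'ak, Shelah and Zhang \cite{HSZ} obtained $\aleph_2\to_{hc}(\aleph_2)^2_{\aleph_0}$ from an ideal with a countably closed dense family of positive sets.
\item Li \cite{Li} obtained it in the Levy collapse of a weakly compact cardinal.
\end{enumerate}
\end{enumerate}

Our purpose is to give a short proof of the theorem in (1). The closest earlier argument is Li's, and we share its outline. One lifts an embedding $j$, examines the color classes of $\alpha\mapsto j(c)(\{\alpha,\nu\})$ in a larger extension, and returns to the smaller one by collecting the vertices that can be forced into a class. Li's combinatorial lemmas \cite[Lemmas 2.3--2.5]{Li} are stated for closed forcings in general, and could also be used in the Cohen model. They treat all the colors together. The well-behaved classes are shown to cover a stationary set of the smaller model. A tree of conditions of height $\lambda$ is then built, with a nonstationary set attached to each node. Finally the nodes are counted, and the colors are diagonalized along a branch.

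What is new here is the return step, Lemma \ref{preservation}. It concerns a single graph, and its proof uses a single antichain. With it we need no recursive construction, no tree of conditions, no covering argument, no clubs or stationary sets, and no two-dimensional $\Delta$-systems.

\section{Main results}

We begin with a sufficient condition for a coloring to have a large highly connected monochromatic subgraph. The diagonal argument for it is familiar: versions appear in \cite[Claim 11]{BHS} and \cite[Lemma 2.3]{Li}.

\begin{lemma}\label{limit}
Let $\lambda<\mu<\nu$ be cardinals, with $\mu$ infinite and $\nu$ regular, and let $c:[\nu]^2\to\lambda$. Suppose that $f:\nu\to\lambda$ has the following property:
\begin{itemize}
\item[$(*)$] for each $x\in[\nu]^{<\mu}$ there are unboundedly many $\beta\in\nu\setminus x$ such that $c(\{\alpha,\beta\})=f(\alpha)$ for all $\alpha\in x$.
\end{itemize}
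Then for some $i<\lambda$ the graph $(\nu,c^{-1}(i))$ has a highly connected subgraph of size $\nu$.
\end{lemma}

\begin{proof}
It suffices to find an $i$ such that every $x\subseteq f^{-1}(i)$ with $|x|\leq 2$ has unboundedly many common color-$i$ neighbors in $f^{-1}(i)$. The case $x=\varnothing$ then gives $|f^{-1}(i)|=\nu$, and the case $|x|=2$ shows that $f^{-1}(i)$ is highly connected in color $i$.

Suppose that each $i<\lambda$ has a counterexample $x_i$. Let $\gamma<\nu$ bound all the $\lambda$ corresponding sets of common neighbors. Apply $(*)$ to $x=\bigcup_{i<\lambda}x_i$ to obtain a $\beta>\gamma$, and let $i=f(\beta)$. Then $\beta$ lies in $f^{-1}(i)$ and is joined in color $i$ to each member of $x_i$. This contradicts the choice of $\gamma$.
\end{proof}

The function $f$ will be found only in a further forcing extension. The next lemma shows that this does not matter. It is modeled on the well-known fact that a forcing whose square is $\nu$-c.c.\ adds no new cofinal branch to a tree of height $\nu$ (see \cite{Mitchell, Unger}). The sets $A_q$ in its proof occur also in \cite[Lemma 2.4]{Li}, and the device of connecting across a union of two sets occurs in \cite[Section 3]{HSZ}.

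\begin{lemma}\label{preservation}
Let $\Gamma$ be a graph on a regular uncountable cardinal $\nu$, and let $\mathbb Q$ be a forcing such that $\mathbb Q\times\mathbb Q$ is $\nu$-c.c. If some condition in $\mathbb Q$ forces that $\Gamma$ has a highly connected subgraph of size $\nu$, then $\Gamma$ already has one.
\end{lemma}

\begin{proof}
Work below that condition, and let $\dot A$ name the vertex set of the subgraph. For $q\in\mathbb Q$ let
$$A_q=\{\alpha<\nu:\text{ some }r\leq q\text{ forces }\alpha\in\dot A\}.$$
Then $q\Vdash\dot A\subseteq A_q$. Since $\mathbb Q$ preserves $\nu$, it follows that $|A_q|=\nu$. We first find $q_0,q_1$ such that
\[\tag{$**$} |A_{r_0}\cap A_{r_1}|=\nu\quad\text{for all }r_0\leq q_0\text{ and }r_1\leq q_1.\]
If there are none, then $\mathbb Q\times\mathbb Q$ has a maximal antichain $W$ consisting of pairs $(r_0,r_1)$ with $|A_{r_0}\cap A_{r_1}|<\nu$. As $|W|<\nu$, the union of these intersections has size less than $\nu$. So there are a $\beta$ outside that union and a $p$ forcing $\beta\in\dot A$. But $(p,p)$ is compatible with some $(r_0,r_1)\in W$, which puts $\beta$ in $A_{r_0}\cap A_{r_1}$, a contradiction.

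We show that $X=A_{q_0}\cup A_{q_1}$ induces a highly connected subgraph of $\Gamma$. Let $Z\in[\nu]^{<\nu}$. Both $A_{q_0}\setminus Z$ and $A_{q_1}\setminus Z$ are nonempty, so it is enough to connect an arbitrary $\alpha_0$ in the first to an arbitrary $\alpha_1$ in the second within $X\setminus Z$. For $k<2$ choose $r_k\leq q_k$ forcing $\alpha_k\in\dot A$. By $(**)$ there is a $\beta\in(A_{r_0}\cap A_{r_1})\setminus Z$. For each $k$, some extension of $r_k$ forces both $\alpha_k$ and $\beta$ into $\dot A$. It therefore forces that they are joined by a path of $\Gamma$ inside $\dot A\setminus Z\subseteq X\setminus Z$. Such a path is finite, so it exists in the ground model. Thus $\alpha_0$ and $\alpha_1$ are both connected to $\beta$ within $X\setminus Z$.
\end{proof}

Beyond these two lemmas we need only three textbook facts. Write $\Add(\mu,I)$ for the set of partial functions from $I$ to $2$ of size less than $\mu$, ordered by reverse inclusion.
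\begin{enumerate}
\item[(A)] If $\mu=\mu^{<\mu}$ is infinite, then $\Add(\mu,I)$ is $\mu$-closed and $\mu^+$-c.c. Hence it adds no sequences of ordinals of length less than $\mu$, and it preserves cardinals and cofinalities. If $\nu>\mu$ is inaccessible, then $\Add(\mu,\nu)$ forces $2^\mu=\nu$ \cite[Chapter VII, \S6]{Kunen}.
\item[(B)] Let $\nu$ be weakly compact, and let $M$ be a transitive set of size $\nu$ with $\nu\in M$ and ${}^{<\nu}M\subseteq M$. Then there is an elementary $j:M\to N$ with critical point $\nu$, where $N$ is transitive and ${}^{<\nu}N\subseteq N$ \cite[Theorem 16.1]{Cummings}.
\item[(C)] (Silver) Let $j:M\to N$ be an elementary embedding of transitive models of ZFC without the power set axiom. If $G$ is $\mathbb P$-generic over $M$, $K$ is $j(\mathbb P)$-generic over $N$, and $j[G]\subseteq K$, then $\tau^G\mapsto j(\tau)^K$ is an elementary embedding $M[G]\to N[K]$ extending $j$ (see \cite[Proposition 9.1]{Cummings}).
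\end{enumerate}

\begin{theorem}[Bergfalk--Hru\v{s}\'ak--Shelah]\label{main}
Suppose that $\lambda<\mu=\mu^{<\mu}<\nu$, where $\mu$ is infinite and $\nu$ is weakly compact. Then $\mathbb P=\Add(\mu,\nu)$ preserves cardinals and forces both $2^\mu=\nu$ and $\nu\to_{hc}(\nu)^2_\lambda$.
\end{theorem}

\begin{proof}
By (A), only the partition relation needs proof. Let $G$ be $\mathbb P$-generic over $V$ and let $c:[\nu]^2\to\lambda$ be in $V[G]$. As $|\mathbb P|=\nu$, the coloring has a name $\dot c\in H(\nu^+)$. In $V$, choose a transitive $M\prec H(\nu^+)$ of size $\nu$ with $\nu,\mathbb P,\dot c\in M$ and ${}^{<\nu}M\subseteq M$, and take $j:M\to N$ as in (B). Every set in $V$ of fewer than $\mu$ pairs from $\nu\times\nu$ belongs to $M$ and is fixed by $j$. In particular $j$ fixes each condition of $\mathbb P$. By the closure of $N$,
$$j(\mathbb P)=\Add(\mu,j(\nu))\cong\mathbb P\times\mathbb Q,\qquad\text{where }\mathbb Q=\Add(\mu,j(\nu)\setminus\nu).$$
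Let $H$ be $\mathbb Q$-generic over $V[G]$, and let $K\subseteq j(\mathbb P)$ be the $V$-generic filter corresponding to $G\times H$. Since $j[G]=G\subseteq K$, we may use (C) to extend $j$ to $j:M[G]\to N[K]$.

Work in $V[K]=V[G][H]$, where $\nu$ is still regular by (A). Define $f:\nu\to\lambda$ by
$$f(\alpha)=j(c)(\{\alpha,\nu\}).$$
To verify $(*)$, let $x\in[\nu]^{<\mu}$ and $\sup x\leq\gamma<\nu$. By (A) the function $t=f\restriction x$ is in $V$, so $t\in M$ and $j(t)=t$. In $N[K]$, the ordinal $\nu$ witnesses the statement
$$\exists\beta\in(\gamma,j(\nu))\ \ \forall\alpha\in\operatorname{dom}(t)\quad j(c)(\{\alpha,\beta\})=t(\alpha).$$
By elementarity there is a $\beta\in(\gamma,\nu)$ with $c(\{\alpha,\beta\})=f(\alpha)$ for all $\alpha\in x$. So $(*)$ holds. By Lemma \ref{limit}, there is an $i<\lambda$ such that the graph $\Gamma=(\nu,c^{-1}(i))$ has a highly connected subgraph of size $\nu$ in $V[G][H]$.

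Now return to $V[G]$. This model contains $\Gamma$, and some condition in $H$ forces over it that $\Gamma$ has such a subgraph. Since $\mathbb P$ adds no sequences of length less than $\mu$, in $V[G]$ we still have $\mu^{<\mu}=\mu$, and $\mathbb Q\times\mathbb Q$ is still isomorphic to a forcing of the form $\Add(\mu,I)$. It is therefore $\mu^+$-c.c., and hence $\nu$-c.c. By Lemma \ref{preservation}, $\Gamma$ has a highly connected subgraph of size $\nu$ in $V[G]$.
\end{proof}

\begin{corollary}[\cite{BHS}]
The relation $2^{\aleph_1}\to_{hc}(2^{\aleph_1})^2_{\aleph_0}$ is consistent relative to a weakly compact cardinal.
\end{corollary}

\begin{proof}
A weakly compact cardinal remains so in $L$, where $\aleph_1^{<\aleph_1}=\aleph_1$. Apply Theorem \ref{main} there with $\lambda=\aleph_0$ and $\mu=\aleph_1$.
\end{proof}

\section{Main questions}

In Lemma \ref{preservation} it is not enough that $\mathbb Q$ itself be $\nu$-c.c. Let $\Gamma$ be the comparability graph of a normal $\nu$-Suslin tree. Forcing with the tree adds a clique of size $\nu$ to $\Gamma$. Yet $\Gamma$ has no highly connected subgraph of size $\nu$. Indeed, for each $\gamma<\nu$, the part of such a subgraph on levels $\geq\gamma$ would be connected, and so would lie in the cone of a single node of level $\gamma$. These nodes would form a cofinal branch. This link with trees suggests looking for a proof of Theorem \ref{main} that uses only combinatorial properties of $V[G]$.

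\begin{question}
Let $\nu$ be a regular cardinal with the tree property, and let $\lambda$ be an infinite cardinal such that $\theta^\lambda<\nu$ for all $\theta<\nu$. Must $\nu\to_{hc}(\nu)^2_\lambda$ hold?
\end{question}

The construction in \cite{BHS} has a by-product that is not part of the statement of Theorem \ref{main}: any two vertices of the resulting subgraph have $\nu$ common neighbors in it. The subgraph of Lemma \ref{limit} has this property too, but the proof of Lemma \ref{preservation} concatenates paths and does not retain it.

\begin{question}
For which forcings does Lemma \ref{preservation} remain true of subgraphs of size $\nu$ in which every two vertices have $\nu$ common neighbors?
\end{question}

\end{document}
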